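\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OL}{\mathrm{OL}}
\DeclareMathOperator{\tr}{Tr}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mK}{\mathbf{K}}
\newcommand{\mM}{\mathbf{M}}
\newcommand{\mS}{\mathbf{S}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\tA}{\widetilde{\mathbf{A}}}
\newcommand{\tK}{\widetilde{\mathbf{K}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vx}{\mathbf{x}}
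\newcommand{\normop}[1]{\|#1\|_{\mathrm{op}}}

\title{A Short Proof that Online Row Sampling is Robust}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The online sparsification algorithm of Cohen, Musco, and Pachocki \cite{CMP16} keeps each arriving row of a matrix $\mA\in\R^{n\times d}$ with probability proportional to its leverage score among the rows seen so far. Goranci, Kyng, Probst Gutenberg, Zhao, and Z\"ocklein \cite{GKP26} recently proved that it stays correct when the rows are chosen adaptively. They renormalize the error after every arrival, and they control the resulting process with a new Freedman inequality for matrix martingales interleaved with contractions.

We prove the same theorem, with the same sampling rate and failure probability, without renormalizing. Each row is represented by the shortest coefficient vector that expresses it through the rows present at its arrival. In a graph, this is the electrical flow between the endpoints of the new edge. The representation stays valid whatever arrives later, so the error is controlled by an ordinary sum of rank-one matrices. The only matrix inequality we need is Golden--Thompson.
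\end{abstract}

\section{Introduction}

Many computations on a tall matrix $\mA\in\R^{n\times d}$ can be carried out on a few of its rows, suitably rescaled. The matrix $\tA$ formed by these rows is a \emph{$(1\pm\eps)$-spectral approximation} of $\mA$ if
\[
(1-\eps)\mA^\top\mA\preceq\tA^\top\tA\preceq(1+\eps)\mA^\top\mA .
\]
Spielman and Srivastava \cite{SS08} obtained one with $O(d\eps^{-2}\log d)$ rows by sampling the rows $\va_i$ according to their \emph{leverage scores} $\va_i^\top(\mA^\top\mA)^\dag\va_i$.

\paragraph{Online Sparsification.}
An online algorithm must keep or drop $\va_i$ knowing only the matrix $\mA_i$ of the first $i$ rows. Cohen, Musco, and Pachocki \cite{CMP16} use the score and the probability
\[
\tau_i:=\va_i^\top(\mA_i^\top\mA_i)^\dag\va_i,
\qquad
p_i^{\OL}:=\min\{1,\rho\tau_i\},
\]
where $\rho$ is an oversampling parameter. For a stream fixed in advance, they obtain a spectral approximation with $O(d\eps^{-2}\log^2d)$ rows.\footnote{Row counts in the introduction are for polynomially bounded integer entries and $n\le\mathrm{poly}(d)$. Section~\ref{sec:main} treats arbitrary real streams.}

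\paragraph{Robust Online Sparsification.}
An \emph{adaptive} adversary picks each row after seeing the earlier decisions of the algorithm. Sampling against such adversaries was studied in \cite{BHM21,JPW23,KS26}, and a deterministic algorithm with $\Omega(d^2)$ memory was given in \cite{BDM20}. Goranci et al.\ \cite{GKP26} then showed that the original algorithm is already robust.

The difficulty is that the classical analysis normalizes by the final matrix $\mA^\top\mA$, which now depends on the coins. In \cite{GKP26}, the error at time $i$ is normalized by $\mA_i^\top\mA_i$ instead. Every arrival then conjugates the accumulated error by a contraction, and the error is no longer a martingale. The core of that paper is an extension of the matrix Freedman inequality to such processes.

\paragraph{Our Contribution.}
We give a short proof of their main theorem in which no contractions arise.

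\begin{theorem}[{\cite[Theorem 1.1]{GKP26}}]\label{thm:intro}
Let $0<\eps\le1$ and $\rho=8\eps^{-2}\log n$, and let the rows of $\mA$ be chosen adaptively. With probability at least $1-3/n$, sampling with probabilities $p_i^{\OL}$ maintains a $(1\pm\eps)$-spectral approximation of every prefix $\mA_i$ and keeps $O(d\eps^{-2}\log^2d)$ rows. The same guarantees can be achieved in working memory proportional to the size of the sparsifier, by estimating the scores from the sparsifier.
\end{theorem}

The idea is easiest to see when $\mA$ is the incidence matrix of an unweighted graph. When the $i$th edge $(u,v)$ arrives, let $\vf_i\in\R^n$ be the unit electrical flow from $u$ to $v$ in the current graph. Its energy is $\tau_i$, and it is known before the $i$th coin is tossed. After further insertions $\vf_i$ may cease to be electrical, but \emph{it is still a unit flow from $u$ to $v$}. That is, $\mA_t^\top\vf_i=\va_i$ for all $t\ge i$.

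Let $1+z_i$ be the weight that the algorithm gives to edge $i$. The usual Chernoff argument shows that, with high probability,
\[
\sum_{i\le t}\Bigl(\pm z_i-\frac\eps2\Bigr)\vf_i\vf_i^\top\preceq\frac\eps2\,\mI_n
\qquad\text{for all }t .
\]
Multiplying by $\mA_t^\top$ on the left and $\mA_t$ on the right gives $\pm\sum_{i\le t}z_i\va_i\va_i^\top\preceq\eps\mA_t^\top\mA_t$, which is the desired approximation. This last step is deterministic, so it does not matter that $\mA_t$ depends on the coins. Table~\ref{tab:compare} compares the two proofs.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.12}
\begin{tabular}{r|c|c}
Ingredient & \cite{GKP26} & This paper\\
\hline
Error process & renormalized at every step & a plain sum\\
Cost of renormalizing & trace lemma for contractions & none\\
Matrix variance & bounded through a second recursion & not needed\\
Trace inequality & Lieb's concavity theorem & Golden--Thompson\\
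One-step estimate & matrix Bernstein bound & $e^y\le1+y+y^2$\\
Counting kept rows & separate scalar Freedman inequality & the same lemma, $1\times1$
\end{tabular}
\caption{Ingredients of the two proofs of Theorem~\ref{thm:intro}.}
\label{tab:compare}
\end{table}

We bypass the contractive Freedman inequality and do not reprove it. It has other uses, notably for fully dynamic sparsifiers \cite{PYZ26}. Nor do we revisit the fast implementation for graphs in \cite[Section 5]{GKP26}, which is an application of the sampling theorem.

\paragraph{Related Techniques.}
Spielman and Srivastava \cite{SS08} already worked in $\R^n$, with the electrical flows of the \emph{final} graph. Our change is to fix each flow at the arrival of its edge. This was suggested by the dilation method of Hausenblas and Seidler \cite{HS01}, which removes contractions from a stochastic convolution by passing to a larger space. Rows are also expressed once and for all through a growing matrix in the online factorizations of \cite{NTU26}, for different purposes. Our concentration lemma is the standard argument of Ahlswede and Winter \cite{AW02}, with a drift term kept in the exponent as in \cite{Fre75,Tro11,HRMS20}. The treatment of estimated scores, size and memory follows \cite{CMP16,GKP26}.

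\paragraph{An Independent Work.}
The authors of \cite{GKP26} mention a second proof of robustness, posted on GitHub \cite{Pen26}. We have not seen that text, so our comparison is with \cite{GKP26} only.

\section{Preliminaries}

\paragraph{Vectors and Matrices.}
We write $\preceq$ for the Loewner order and $\mM^\dag$ for the pseudo-inverse. We pad prefixes with zeros: $\mA_i$ is the $n\times d$ matrix with rows $\va_1^\top,\dots,\va_i^\top$ followed by $n-i$ zero rows. The sparsifier after step $i$ is $\tA_i$, and
\[
\mK_i:=\mA_i^\top\mA_i,\qquad \tK_i:=\tA_i^\top\tA_i .
\]
If $\mM\succeq0$ and $\va$ lies in the range of $\mM$, then by Cauchy--Schwarz
\begin{equation}\label{eq:score}
\va^\top\mM^\dag\va=\min\{c\ge0:\ \va\va^\top\preceq c\,\mM\}.
\end{equation}

\paragraph{Concentration inequalities.}
We use two classical facts. The Golden--Thompson inequality \cite{Gol65,Tho65} says that $\tr e^{\mS+\mX}\le\tr(e^{\mS}e^{\mX})$ for symmetric $\mS,\mX$. Ville's inequality \cite{Vil39} says that a nonnegative supermartingale $(\Phi_t)$ satisfies $\Prb[\exists t:\Phi_t\ge c]\le\E[\Phi_0]/c$ for $c>0$. Given a filtration $(\cF_i)$, we abbreviate $\E_i=\E[\,\cdot\mid\cF_i]$.

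\begin{lemma}[cf.\ \cite{AW02}]\label{lem:aw}
Let $\mX_1,\dots,\mX_n$ be random symmetric $m\times m$ matrices such that $\mX_i$ is $\cF_i$-measurable and $\E_{i-1}e^{\mX_i}\preceq\mI_m$. For every $s>0$, with probability at least $1-me^{-s}$,
\[
\sum_{i\le t}\mX_i\preceq s\,\mI_m\qquad\text{for all }t\le n .
\]
\end{lemma}
\begin{proof}
Let $\mS_t=\sum_{i\le t}\mX_i$ and $\Phi_t=\tr e^{\mS_t}$, so that $\Phi_0=m$. By Golden--Thompson,
\[
\E_{t-1}\Phi_t\le\tr\bigl(e^{\mS_{t-1}}\,\E_{t-1}e^{\mX_t}\bigr)\le\Phi_{t-1}.
\]
If $\mS_t$ has an eigenvalue above $s$, then $\Phi_t\ge e^s$. Now apply Ville's inequality.
\end{proof}

\paragraph{Misc.}
Logarithms are natural. As in the proofs of \cite{GKP26}, we take $n\ge\max\{d,2\}$ and $0<\eps\le1$. For larger $\eps$, the empty matrix is already a spectral approximation.

\section{Adaptive Online Row Sampling}\label{sec:main}

\subsection{Main Theorem \& Algorithm}

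An algorithm that stores only the sparsifier cannot compute $\tau_i$. It uses instead
\[
\tilde\tau_i:=\va_i^\top(\tK_{i-1}+\va_i\va_i^\top)^\dag\va_i,
\qquad
\tilde p_i:=\min\{1,\rho(1+\eps)\tilde\tau_i\}.
\]
Algorithm~\ref{alg:sample} allows exact scores, estimated scores, and any amount of oversampling.

\begin{algorithm}[H]
\caption{$\textsc{OnlineSample}$ \cite{CMP16,GKP26}}
\label{alg:sample}
\DontPrintSemicolon
$\tA_0\gets$ the matrix with no rows\;
\For{$i=1,\dots,n$}{
Receive $\va_i$ and choose any $p_i\le1$ with $p_i\ge p_i^{\OL}$ or $p_i\ge\tilde p_i$\;
Toss a fresh coin $\xi_i\in\{0,1\}$ that equals $1$ with probability $p_i$\;
$\tA_i\gets\tA_{i-1}$, with the row $\va_i^\top/\sqrt{p_i}$ appended if $\xi_i=1$\;
}
\end{algorithm}

Let $\cF_{i-1}$ contain everything that happens before the $i$th coin is tossed, including the choice of $\va_i$ and $p_i$, and let $\cF_n$ contain the whole run. The adversary may be randomized. All we use is that $\E_{i-1}\xi_i=p_i$.

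Call time $i$ \emph{accurate} if $(1-\eps)\mK_i\preceq\tK_i\preceq(1+\eps)\mK_i$. If time $i-1$ is accurate, then $\tK_{i-1}+\va_i\va_i^\top$ lies between $(1-\eps)\mK_i$ and $(1+\eps)\mK_i$. Hence, by \eqref{eq:score},
\begin{equation}\label{eq:estimate}
\text{time $i-1$ is accurate}\quad\Longrightarrow\quad
(1-\eps)\tilde\tau_i\le\tau_i\le(1+\eps)\tilde\tau_i .
\end{equation}

The following is the main statement. It contains Theorem 3.2 and Remark 3.3 of \cite{GKP26}, and we prove it in Section~\ref{sec:proof}.

\begin{theorem}\label{thm:accuracy}
For every $\rho>0$ and every adaptive stream, with probability at least $1-2n\,e^{-\eps^2\rho/4}$, all times $i\le n$ in Algorithm~\ref{alg:sample} are accurate. For $\rho\ge8\eps^{-2}\log n$, this probability is at least $1-2/n$.
\end{theorem}

To count rows we need a known bound on the sum of the scores. It holds for every matrix, so adaptivity plays no role in it. Appendix~\ref{app:sum} includes a proof for completeness.

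\begin{lemma}[See \cite{CMP16,WY22}]\label{lem:sum}
Let $\mA\ne0$ and $\kappa^{\OL}:=\normop{\mA}\cdot\max_i\normop{\mA_i^\dag}$. Then $\sum_i\tau_i\le d+2d\log\kappa^{\OL}$. If the entries of $\mA$ are integers of absolute value at most $U$, then also $\sum_i\tau_i\le d+d\log(ndU^2)$.
\end{lemma}

Together these give the general form of Theorem~\ref{thm:intro}, which contains \cite[Theorem 3.4]{GKP26}.

\begin{theorem}\label{thm:size}
Run Algorithm~\ref{alg:sample} on an adaptive stream with $\rho=8\eps^{-2}\log n$ and either
\begin{enumerate}
\item[(a)] $p_i=p_i^{\OL}$, or
\item[(b)] $p_i=\tilde p_i$, having first replaced $\eps$ by $\min\{\eps,1/2\}$.
\end{enumerate}
With probability at least $1-3/n$, all times are accurate and $O(d\eps^{-2}\log n\,\log(2\kappa^{\OL}))$ rows are kept. For polynomially bounded integer entries, the number of rows is $O(d\eps^{-2}\log^2n)$. In case (b), the working memory on a real RAM is proportional to the size of the sparsifier.
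\end{theorem}
\begin{proof}
We have $\E_{i-1}e^{\xi_i-2p_i}=(1+(e-1)p_i)e^{-2p_i}\le1$. So Lemma~\ref{lem:aw} with $m=1$ gives $\sum_i\xi_i\le\log n+2\sum_ip_i$, except with probability $1/n$. By Theorem~\ref{thm:accuracy}, all times are accurate, except with probability $2/n$. When both events hold, $p_i\le3\rho\tau_i$ for all $i$, by definition in case (a) and by \eqref{eq:estimate} in case (b). At most $\log n+6\rho\sum_i\tau_i$ rows are then kept, and Lemma~\ref{lem:sum} gives both size bounds.

In case (b), $\tilde\tau_i=\va_i^\top\vx$ for any solution of the consistent system $(\tK_{i-1}+\va_i\va_i^\top)\vx=\va_i$. Conjugate gradients, started at zero, finds one in at most $d$ iterations. It multiplies by the matrix by scanning the stored rows and $\va_i$, and it holds $O(1)$ vectors, all supported on the columns that these rows use.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:accuracy}}\label{sec:proof}

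\begin{proof}
Put $z_i=\xi_i/p_i-1$ if $\va_i\ne0$, in which case $p_i>0$, and put $z_i=0$ otherwise. Then
\[
\tK_t-\mK_t=\sum_{i\le t}z_i\va_i\va_i^\top .
\]

\emph{The flows.} Define the $\cF_{i-1}$-measurable vector
\[
\vf_i:=\mA_i\mK_i^\dag\va_i\in\R^n .
\]
For $t\ge i$, the zero padding gives $\mA_t^\top\mA_i=\mK_i$. Since $\va_i$ lies in the range of $\mK_i$,
\begin{equation}\label{eq:flow}
\|\vf_i\|_2^2=\tau_i
\qquad\text{and}\qquad
\mA_t^\top\vf_i=\va_i\quad\text{for all }t\ge i .
\end{equation}

\emph{Concentration.} Call step $i$ \emph{safe} if $p_i\ge p_i^{\OL}$. This is determined by $\cF_{i-1}$. Let $\theta=\eps\rho/2$, fix a sign $\sigma\in\{-1,+1\}$, and set
\[
\mX_i:=\theta\Bigl(\sigma z_i-\frac\eps2\Bigr)\vf_i\vf_i^\top\quad\text{if step $i$ is safe},
\qquad
\mX_i:=0\quad\text{otherwise}.
\]
We claim that $\E_{i-1}e^{\mX_i}\preceq\mI_n$. If the step is unsafe, or $\va_i=0$, or $p_i=1$, this holds because $\mX_i\preceq0$. In the remaining case $p_i\ge\rho\tau_i>0$. The matrix $e^{\mX_i}$ fixes every vector orthogonal to $\vf_i$, and it multiplies $\vf_i$ by $e^{y-\theta\tau_i\eps/2}$, where $y:=\sigma\theta\tau_iz_i$. So we only need the scalar bound $\E_{i-1}e^y\le e^{\theta\tau_i\eps/2}$. As $|z_i|\le1/p_i$ and $\E_{i-1}z_i^2\le1/p_i$, we have
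\[
\E_{i-1}y=0,\qquad
|y|\le\frac{\theta\tau_i}{p_i}\le\frac\eps2,\qquad
\E_{i-1}y^2\le\frac{\theta^2\tau_i^2}{p_i}\le\frac{\theta\tau_i\eps}{2}.
\]
The inequality $e^y\le1+y+y^2$, valid for $|y|\le1$, now gives $\E_{i-1}e^y\le1+\theta\tau_i\eps/2\le e^{\theta\tau_i\eps/2}$, as claimed.

Apply Lemma~\ref{lem:aw} with $m=n$ and $s=\theta\eps/2=\eps^2\rho/4$, once for each sign. With probability at least $1-2ne^{-\eps^2\rho/4}$,
\begin{equation}\label{eq:lifted}
\sum_{i\le t}\mX_i\preceq\frac{\theta\eps}{2}\,\mI_n
\qquad\text{for all $t\le n$ and both signs $\sigma$.}
\end{equation}

\emph{Back to the rows.} Fix an outcome satisfying \eqref{eq:lifted}. Time $0$ is accurate. Suppose that times $0,\dots,t-1$ are accurate. By \eqref{eq:estimate}, $\tilde p_i\ge p_i^{\OL}$ for all $i\le t$, so steps $1,\dots,t$ are safe. Multiply \eqref{eq:lifted} by $\mA_t^\top$ on the left and $\mA_t$ on the right, and divide by $\theta$. By \eqref{eq:flow}, the result is
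\[
\sigma(\tK_t-\mK_t)-\frac\eps2\,\mK_t
=\sum_{i\le t}\Bigl(\sigma z_i-\frac\eps2\Bigr)\va_i\va_i^\top
\preceq\frac\eps2\,\mK_t .
\]
This holds for both signs, so time $t$ is accurate. The theorem follows by induction.
\end{proof}

\begin{remark}
The vectors $\vf_i$ occur only in the analysis, and $n$ may be any upper bound on the length of the stream. Taking $\theta=3\eps\rho/4$ and using $e^y\le1+y+\frac23y^2$ for $|y|\le\frac34$, the same proof gives failure probability $2n\,e^{-3\eps^2\rho/8}$. The corresponding bound in \cite{GKP26} is $2d(n+1)\,e^{-3\eps^2\rho/8}$.
\end{remark}

\begin{thebibliography}{HRMS20}
\small

\bibitem[AW02]{AW02}
R.~Ahlswede and A.~Winter.
Strong converse for identification via quantum channels.
\emph{IEEE Transactions on Information Theory} 48, 2002.

\bibitem[BDM+20]{BDM20}
V.~Braverman, P.~Drineas, C.~Musco, C.~Musco, J.~Upadhyay, D.~P.~Woodruff, and S.~Zhou.
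Near optimal linear algebra in the online and sliding window models.
\emph{FOCS}, 2020.

\bibitem[BHM+21]{BHM21}
V.~Braverman, A.~Hassidim, Y.~Matias, M.~Schain, S.~Silwal, and S.~Zhou.
Adversarial robustness of streaming algorithms through importance sampling.
\emph{NeurIPS}, 2021.

\bibitem[CMP16]{CMP16}
M.~B.~Cohen, C.~Musco, and J.~Pachocki.
Online row sampling.
\emph{APPROX/RANDOM}, 2016. Journal version in \emph{Theory of Computing} 16(15), 2020.

\bibitem[Fre75]{Fre75}
D.~A.~Freedman.
On tail probabilities for martingales.
\emph{Annals of Probability} 3, 1975.

\bibitem[GKP+26]{GKP26}
G.~Goranci, R.~Kyng, M.~Probst Gutenberg, Y.~Zhao, and G.~Z\"ocklein.
An online sparsification algorithm from the book.
arXiv:2607.23098, 2026.

\bibitem[Gol65]{Gol65}
S.~Golden.
Lower bounds for the Helmholtz function.
\emph{Physical Review} 137, 1965.

\bibitem[HRMS20]{HRMS20}
S.~R.~Howard, A.~Ramdas, J.~McAuliffe, and J.~Sekhon.
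Time-uniform Chernoff bounds via nonnegative supermartingales.
\emph{Probability Surveys} 17, 2020.

\bibitem[HS01]{HS01}
E.~Hausenblas and J.~Seidler.
A note on maximal inequality for stochastic convolutions.
\emph{Czechoslovak Mathematical Journal} 51, 2001.

\bibitem[JPW23]{JPW23}
S.~Jiang, B.~Peng, and O.~Weinstein.
The complexity of dynamic least-squares regression.
\emph{FOCS}, 2023.

\bibitem[KS26]{KS26}
Y.~Kenneth-Mordoch and S.~Sapir.
On the adversarial robustness of online importance sampling.
\emph{ESA}, 2026.

\bibitem[NTU26]{NTU26}
A.~Nikolov, H.~Tang, and J.~Ullman.
Online matrix factorization, online private query release, and online discrepancy minimization.
arXiv:2605.08358, 2026.

\bibitem[Pen26]{Pen26}
Peng.
Proof of the robustness of leverage score sampling, posted on GitHub, 2026. As cited in \cite{GKP26}.

\bibitem[PYZ26]{PYZ26}
M.~Probst Gutenberg, Y.-C.~Yeh, and G.~Z\"ocklein.
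Adaptive sparsifier revisited: $(1\pm\epsilon)$-approximate, fast, and simple.
arXiv:2612.15095, 2026.

\bibitem[SS08]{SS08}
D.~A.~Spielman and N.~Srivastava.
Graph sparsification by effective resistances.
\emph{STOC}, 2008.

\bibitem[Tho65]{Tho65}
C.~J.~Thompson.
Inequality with applications in statistical mechanics.
\emph{Journal of Mathematical Physics} 6, 1965.

\bibitem[Tro11]{Tro11}
J.~A.~Tropp.
Freedman's inequality for matrix martingales.
\emph{Electronic Communications in Probability} 16, 2011.

\bibitem[Vil39]{Vil39}
J.~Ville.
\emph{\'Etude critique de la notion de collectif}.
Gauthier-Villars, 1939.

\bibitem[WY22]{WY22}
D.~P.~Woodruff and T.~Yasuda.
High-dimensional geometric streaming in polynomial space.
\emph{FOCS}, 2022.

\end{thebibliography}

\appendix
\section{Sum of Online Leverage Scores}\label{app:sum}

We recall the determinant argument behind the bounds of \cite{CMP16,WY22}, which \cite{GKP26} uses by citation.

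\begin{proof}[Proof of Lemma~\ref{lem:sum}]
Let $D_i$ be the product of the nonzero eigenvalues of $\mK_i$, with $D_0=1$. Let $h_i$ be the distance from $\va_i$ to the span of the earlier rows. Put $J=\{i:h_i>0\}$ and $r=|J|=\operatorname{rank}\mA\le d$.

If $i\notin J$, then $\mK_{i-1}=\mK_i-\va_i\va_i^\top$ has the same range as $\mK_i$. The matrix determinant lemma on this range gives $D_{i-1}=(1-\tau_i)D_i\le e^{-\tau_i}D_i$.

If $i\in J$, extend an orthonormal basis of the range of $\mK_{i-1}$ by one vector, so that $\va_i$ has coordinates $(\vb,h_i)$. On its range, $\mK_i$ is then the positive definite matrix
\[
\begin{pmatrix}\mM+\vb\vb^\top&h_i\vb\\ h_i\vb^\top&h_i^2\end{pmatrix},
\qquad\text{where }\det\mM=D_{i-1}.
\]
Taking a Schur complement gives $D_i=h_i^2D_{i-1}$. Moreover, the diagonal entry $h_i^2$ is at least the smallest eigenvalue of this matrix, which is $\normop{\mA_i^\dag}^{-2}$.

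Multiply these relations over all $i$. Since $\tau_i\le1$ and $D_n\le\normop{\mA}^{2r}$,
\[
\sum_{i=1}^n\tau_i\le r+\sum_{i\notin J}\tau_i\le r+\log\frac{\normop{\mA}^{2r}}{\prod_{i\in J}h_i^2}.
\]
The fraction is at most $(\kappa^{\OL})^{2r}$, and $\kappa^{\OL}\ge1$, which proves the first bound. For integer entries, the denominator is the Gram determinant of the linearly independent rows indexed by $J$, so it is a positive integer. As $\normop{\mA}^2\le ndU^2$, the second bound follows.
\end{proof}

\end{document}
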